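# Failure of the 5/3 current law near threshold in arrays of quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the zero-temperature current through an $L\times W$ square-lattice array of metallic dots with random offset charges. Middleton and Wingreen proposed the law $I\sim W\nu^{5/3}$, with $\nu=V/V_T-1$, and simulations of $L\times L^{2/3}$ arrays have neither confirmed nor excluded it. We prove that it fails on these arrays. In units set by the charging energy, the current of a typical sample is of order $(V-V_T)/L$, up to logarithms, throughout the range $1\le V-V_T\ll (L/W)^{1/3}$. The proposed law is too large by a factor $(V-V_T)^{2/3}$, which reaches a power of $L$. The proof treats the full stochastic dynamics, allows random tunneling resistances, and assumes no roughness exponents. We also show that the number of disjoint conducting channels stays bounded, even when the capacitances are disordered. The exponent $\beta$ of the infinite array is not determined unconditionally. If the current obeys one-parameter finite-size scaling with exponent $\nu_l$, our bounds force $\beta=1+2\nu_l/3\ge 7/4$.

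## I. Introduction

An array of small metallic islands is an insulator at low temperature until the applied voltage passes a threshold $V_T$. The threshold is set by background charges, which shift the addition energies of each island at random. Above it the current is strongly nonlinear, and measurements are commonly fitted to a power law $I\sim(V-V_T)^\beta$ [1–3].

The microscopic rules of these arrays are simple, which makes them a useful test of scaling theories for transport through quenched disorder. In two dimensions, however, the standard theory rests on a heuristic count of conducting channels. Here we show by rigorous bounds that this count is wrong, and we find the correct current in a voltage range that widens as a power of the array length.

### A. Outline

Middleton and Wingreen (MW) [1] predicted $\beta=5/3$. Jha and Middleton [2] tested the prediction on $L\times L^{2/3}$ arrays. They found effective exponents between 1.5 and 2.0, judged the MW hypothesis most likely correct, and left its validity open. Estévez and Bascones [4] argued from simulations that it fails. They found a linear, contact-limited current for $V-V_T$ far below one charging voltage, whereas our results concern voltages of one to many charging voltages above threshold. For continuous flow through networks with random thresholds, a quadratic law has been found numerically [5,6].

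We borrow several ideas from first-passage percolation. Fluctuation bounds by a small change of measure are developed in Ref. [7], and bounds for narrow boxes appear in Ref. [8]. Disjoint-occurrence inequalities were used to limit the number of geodesics of solvable models in Ref. [9]. References [10,11] exploit the fact that nearby optimal paths cannot have almost equal costs. Arguments that modify the disorder locally go back to Ref. [12].

The rest of this section defines the model and states the results. Section II treats the threshold voltage, and Sec. III counts the channels near threshold. Section IV bounds the current from both sides. Section V draws the consequences for $\beta$.

### B. The model

We use the model of Refs. [1,2], with no capacitive coupling between dots. The dots form a square lattice of $L$ columns and $W$ rows, periodic in the transverse direction. Column 1 adjoins the emitter and column $L$ adjoins the collector. The leads are reservoirs at energies $V$ and $0$.

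The addition energies of dot $x$ form a ladder of *levels* $a_x(q_x+\mathbb Z)$, where $a_x$ is the charging energy. The offsets $q_x$ are independent and uniform on $[0,1)$. Let $\lambda_x$ be the highest filled level. An electron tunnels from $x$ to a neighbor $y$ at the rate

$$
\Gamma_{xy}=\frac{\max(\Delta,0)}{R_{xy}},\qquad \Delta=\lambda_x-(\lambda_y+a_y). \tag{1}
$$

At a contact, the energy of the lead replaces the corresponding level. As in Ref. [2], there are three kinds of array:

- **UC:** $a_x=1$ and $R_{xy}=1$.
- **RT:** $a_x=1$, and the resistances are independent, identically distributed and positive, with finite variance. This includes the log-normal law.
- **DC:** the charging energies vary in $[1/2,1]$.

Resistances and charging energies are independent of the offsets. Levels below $0$ start filled and levels above $V$ start empty, and they remain so. The dynamics is then a finite Markov chain, and $I$ denotes the mean current in any stationary state.

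We write $g=V-V_T$, where $V_T$ is the threshold of the sample itself. The letters $c$ and $C$ denote positive constants that do not depend on $L$, $W$ or $g$. Throughout, $W$ exceeds a fixed absolute constant.

**Theorem 1.** *Consider UC or RT arrays. For every $\varepsilon>0$ there are constants $c$ and $C$ such that, if $1\le g\le c\,(L/W)^{1/3}$, then with probability at least $1-\varepsilon$,*

$$
\frac{c\,g}{L\,(\ln L)^6}\;\le\; I\;\le\;\frac{C\,g}{L}. \tag{2}
$$

A *crossing* is a walk from column 1 to column $L$. Its *cost* is the voltage above which an electron can follow it. A *slab* is a set of consecutive columns. Let $N_{ch}(S,b)$ be the largest number of crossings of cost at most $V_T+b$, no two of which share a dot in the slab $S$.

**Theorem 2.** *Let $S$ have $m\ge W$ columns. For UC and RT arrays $S$ is arbitrary, and for DC arrays it is the whole array. For all $b\ge1$ and $K\ge2$,*

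$$
P\big(N_{ch}(S,b)\ge K\big)\le C\left[\frac{\ln K}{K}+\Big(\frac{b^2W}{m}\Big)^{1/4}\right]. \tag{3}
$$

## II. 2D arrays: insulating state

### A. The threshold profile

Let $\phi_x(t)$ be the lowest level of dot $x$ strictly above $t$. The cost of a crossing $\gamma=(x_1,\dots,x_n)$ is

$$
w(\gamma)=\phi_{x_1}\circ\cdots\circ\phi_{x_n}(0), \tag{4}
$$

and $V_T=\min_\gamma w(\gamma)$. The cost depends only on the dots of $\gamma$. Each $\phi_x$ is nondecreasing and satisfies $\phi_x(t)>t$, so erasing loops never raises the cost. We reserve the word *path* for a self-avoiding walk.

Let $h(x)$ be the minimum of (4) over walks from $x$ to column $L$. Count the collector as a neighbor of column $L$, with $h=0$. Then

$$
h(x)=\phi_x\Big(\min_{y\sim x}h(y)\Big)=\min_{y\sim x}h(y)+a_xU_x , \tag{5}
$$

which defines $U_x\in(0,1]$. MW compared the invasion of charge with Eden growth. The following lemma gives an exact form of that comparison.

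**Lemma 1.** *Fix the charging energies, and fix the offsets outside a set $S$. Then the $U_x$ with $x\in S$ are independent and uniform. Moreover $V_T=\Theta(U)$, where $\Theta$ is the minimum over crossings of (4) with $\phi_x(t)$ replaced by $t+a_xU_x$ for every $x\in S$.*

*Proof.* Explore the array from the collector in order of increasing $h$. When a dot with $h=t$ is reached, reveal the offsets of those neighbors that are still unrevealed. For such a neighbor $x$, the minimum in (5) equals $t$, and $t$ is determined by earlier information. If $x\in S$, its offset is uniform and independent of that information, and hence so is $U_x$.

Iterating (5) along any crossing bounds $h(x_1)$ by the modified composition. Equality holds for the crossing that always moves to the lowest neighbor. ∎

Taking $S$ to be the whole array, $V_T$ is a first-passage time with site weights $a_xU_x$. We will often use the fact that

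$$
P(U_1+\dots+U_n\le t)\le t^n/n! \tag{6}
$$

for independent uniform variables, and that at most $4^n$ paths of $n$ dots start at a given dot.

For $a_x=1$ and $W\le L$, these two facts give $L/20\le V_T\le L$ with probability tending to one. Thus $\nu=g/V_T$ is of order $g/L$. They also show that the optimal path has mean length at most $CL$.

### B. Fluctuations of the threshold voltage

**Lemma 2.** *Under the assumptions of Theorem 2, conditionally on the charging energies and on the offsets outside $S$,*

$$
\sup_t P(t<V_T\le t+b)\le\rho:=C\,(b^2W/m)^{1/4}.
$$

*Proof.* The variable $X=U|\ln U|$ is almost surely positive. We can therefore choose $s$ with $16\,E e^{-sX}\le e^{-2}$. The slab contains at most $16^m$ paths of $m$ dots. By Markov's inequality, with probability at least $1-e^{-m}$ every one of them has $\sum X\ge m/s$. Call this event $\mathcal E$.

Put $\delta=4bs/m$ and $V_j=\Theta(U^{1-j\delta})$ for $0\le j<n$, where $n\delta\le 1/2$. Passing from $j$ to $j+1$ raises each $U_x^{1-j\delta}$ by at least $\delta X_x$.

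The optimal path for $V_{j+1}$ contains $m$ consecutive dots in $S$. On $\mathcal E$, their total weight has risen by at least $\delta m/(2s)=2b\ge\lceil b\rceil$. All the maps in the composition are monotone and commute with integer shifts. Hence $V_{j+1}\ge V_j+\lceil b\rceil$, and on $\mathcal E$ at most one $V_j$ lies in $(t,t+b]$.

For $\theta\in[1/2,1]$, the relative entropy of $U^\theta$ with respect to $U$ is $\theta-1-\ln\theta\le(1-\theta)^2$. By Pinsker's inequality, the laws of $V_j$ and $V_T$ differ in total variation by at most $n\zeta$, where $\zeta=\delta\sqrt{mW}$. Averaging over $j$ gives

$$
P(t<V_T\le t+b)\le n^{-1}+e^{-m}+n\zeta .
$$

Choose $n=\lceil\zeta^{-1/2}\rceil$. This is allowed when $\zeta$ is small, and otherwise the lemma is trivial. ∎

## III. 2D arrays near threshold

We now prove Theorem 2. If many disjoint crossings are nearly optimal, the event that the threshold is low occurs many times over. This is unlikely unless $V_T$ lies in the upper tail of its distribution.

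Costs are not monotone in the offsets, so we need Reimer's inequality [13], in its form for continuous variables [14]. Let $A$ be an event determined by finitely many independent variables. The probability that there are $K$ disjoint sets of variables, the values on each of which force $A$, is at most $P(A)^K$.

*Proof of Theorem 2.* Condition as in Lemma 2, and let $F$ be the conditional distribution function of $V_T$. Put $\eta=(\ln K)/K$. Let $t$ be the largest multiple of $b$ with $F(t)\le1-\eta$. Lemma 2 gives $F(t-b)\ge1-\eta-2\rho$.

Suppose that $V_T\le t-b$ and $N_{ch}(S,b)\ge K$. Then $K$ crossings have cost at most $t$ and are disjoint in $S$. The offsets in $S$ along each one force the event $V_T\le t$. Therefore

$$
P(N_{ch}\ge K)\le \eta+2\rho+(1-\eta)^K\le\eta+2\rho+1/K .
$$

Averaging over the conditioning gives (3). ∎

## IV. Conduction in 2D arrays

We first recall the MW argument [1,2]. A channel carries $g$ excess charge steps, spaced by $\xi_\parallel=L/g$. If channels branch at these steps, their transverse spacing is $\xi_\perp=\xi_\parallel^{2/3}$. Each carries a current of order $\nu$, so $I\sim\nu W/\xi_\perp$. For $W=L^{2/3}$ this predicts

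$$
W/\xi_\perp\sim g^{2/3}\ \text{ channels},\qquad I_{\rm MW}\sim g^{5/3}/L . \tag{7}
$$

In the range $1\ll g\ll L^{1/9}$ we have $1\ll\xi_\parallel\ll L$ and $1\ll\xi_\perp\ll W$, as the argument requires. Yet Theorem 2, with $m=\xi_\parallel$ and $b=g$, leaves only a bounded number of disjoint channels in a slab of length $\xi_\parallel$.

This does not yet bound the current, because a channel might bypass each of its slow junctions locally. The main task of this section is to show that it cannot. From now on $a_x=1$.

### A. Electron trajectories

For neighboring dots, let $\tau(x,y)\in(0,1)$ be the fractional part of $q_x-q_y$. For a collector junction put $\tau=q_x$. The cost of a crossing is the sum of $\tau$ along it, including its collector junction. The cost of a walk between two dots is likewise the sum of $\tau$, and a *geodesic* is a walk of least cost. Along a fixed path the $\tau$'s are independent and uniform.

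By (5), $h(x)\equiv q_x \pmod 1$, and $|h(x)-h(y)|<1$ for neighbors. In particular, $\tau(x,y)=h(x)-h(y)$ whenever the right side is positive.

In a stationary state, the mean flux into each level equals the mean flux out of it. Every tunneling event lowers the electron's energy, so this flow between levels has no cycles. It therefore decomposes into *trajectories* from emitter to collector, with weights that sum to $I$. Each trajectory projects onto a crossing of cost less than $V$.

Define the *lag* of an electron at level $E$ of dot $x$ to be $E-h(x)$. This is a nonnegative integer, and it is less than $g$ on entry. Each step releases at least $\tau$, while $h$ falls by at most $\tau$, so the lag never increases.

Call a step *tight* if it leaves the lag unchanged. A tight step releases exactly $\tau$, and $h$ decreases along it. We thus have two constraints:

1. Each trajectory has at most $g$ steps that are not tight.
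2. By (1), the flux of tight steps through a directed junction $e$ is at most its *capacity* $\tau_e/R_e$.

### B. Creating a slow point

Fix an integer $k$. Let $B(z)$ and $B^+(z)$ be the sets of dots within lattice distance $k$ and $k+1$ of $z$. Call $z$ *shielded* if every path of $k+1$ steps ending at $z$ costs at least 1. The *trace* of a walk is the set of its dots and directed junctions inside $B^+(z)$.

**Lemma 3.** *Let $\gamma$ be a path along which $h$ decreases. Suppose it starts and ends outside $B^+(z)$ and passes through a shielded dot $z$. Then there are a constant $c_z>0$ and a directed junction $e$, touching $B(z)$ and with both ends on $\gamma$, with the following property.*

*Let $\gamma'$ be obtained from $\gamma$ by replacing the part between the ends of $e$ by $e$. For each $s\in(0,1]$ there is a set of new offsets in $B(z)$, of volume at least $c_zs$, for which:*

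- *$\tau_e<s$, and $\gamma'$ costs less than $\gamma$ did;*
- *if $u$ precedes and $v$ follows $e$ on $\gamma'$, then the part of $\gamma'$ from $u$ to $v$ is a geodesic, and every geodesic from $u$ to $v$ uses $e$.*

*The junction, the set and $c_z$ depend only on the trace of $\gamma$ and on $h$ in $B^+(z)$, up to an integer shift.*

*Proof.* Consider only junctions that touch $B(z)$. Call one a *chord* if both its ends lie on $\gamma$. The junctions of $\gamma$ itself count as chords.

Let $\mathcal P$ be the set of real functions $h'$ that equal $h$ outside $B(z)$, decrease strictly along $\gamma$, and change by less than 1 across every junction that is not a chord. This is an open convex set containing $h$. We first show that it contains a function that drops by more than 1 across some chord.

Give each forward junction $x\to x'$ of $\gamma$ the length $h(x)-h(x')$. Give each junction that is not a chord the length $1+h(x)-h(x')$, in both directions. Omit all other directed junctions. Each length is positive and congruent to $\tau(x,x')$ modulo 1, so it is at least $\tau(x,x')$.

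Let $D(x)$ be the shortest length of a route from $x$ to $z$, and put

$$
h^*=h+\max(1-D,0).
$$

Since $z$ is shielded, $h^*=h$ outside $B(z)$. The triangle inequality for $D$ shows that $h^*$ satisfies the weak form of every constraint defining $\mathcal P$. Thus $h^*$ lies in the closure of $\mathcal P$.

Let $y$ be the successor of $z$ on $\gamma$. A route from $y$ to $z$ must leave $\gamma$ and return, so it uses at least two junctions that are not chords. Hence $D(y)\ge2+h(y)-h(z)>1$, and

$$
h^*(z)-h^*(y)=1+\tau(z,y)>1.
$$

Choose a generic point of $\mathcal P$ near $h^*$, and move toward it from $h$ along a straight line. At the first moment when some chord has drop 1, exactly one chord $e$ does, and all the others have smaller drop. Near that point, consider the functions $h'\in\mathcal P$ whose drop lies in $(1,1+s)$ on $e$ and below 1 on every other chord. They occupy a volume of at least $c_zs$.

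Take $h'$ modulo 1 as the new offsets, and let $\tau'$ be the new costs. Then $\tau'_e<s$, and for every directed junction of the array

$$
\tau'(x,x')=h'(x)-h'(x')-\lfloor h'(x)-h'(x')\rfloor .
$$

The floor equals 1 on $e$, is at most 0 on every other directed junction, and vanishes on the rest of $\gamma'$. Every path from $u$ to $v$ therefore costs at least $h'(u)-h'(v)-1$. Equality requires the path to use $e$, and $\gamma'$ attains it. In particular, the cost of $\gamma'$ is exactly 1 less than the old cost of $\gamma$. ∎

Given the offsets in $B^+(z)$, there are finitely many possible traces and finitely many possible restrictions of $h$, up to a shift. Taking a minimum, we may regard $c_z$ as a positive function of those offsets alone.

Call $z$ *regular* if it is shielded, $c_z\ge c_0$, and every resistance in $B^+(z)$ is at least $c_0$. By (6), a dot fails to be shielded with probability at most $4^{k+1}/(k+1)!$. Put $d=2k+3$. We fix $k$ large and then $c_0$ small, so that a dot is irregular with probability $p\le(8\mathrm{e}d)^{-2}$, where $\mathrm e$ is Euler's number.

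Now take a slab of $m$ columns, with $m$ large, and a path across it. Keep a piece of the path that crosses the slab with its first and last $k+1$ columns removed. Start at the first dot of this piece, and repeatedly pass to its last dot at distance $d$ from the current one.

This produces $n=\lceil m/2d\rceil$ dots whose neighborhoods $B^+$ are disjoint and lie in the slab. There are at most $W(4d)^n$ possible sequences. Therefore, except with probability

$$
W(4d)^n\,2^np^{n/2}\le W\mathrm e^{-m/2d}, \tag{8}
$$

every path across the slab contains at least $m/4d$ regular dots whose neighborhoods lie in the slab.

### C. The capacity of a block

A *block* consists of five consecutive slabs $S_1,\dots,S_5$, each of $m$ columns. The *core* of a crossing is the part from its first visit to $S_1$ to its last visit to $S_5$. Call a crossing *admissible* if:

- its cost is at most $V_T+g$;
- all its visits to $S_1$ precede all its visits to $S_3$, and these precede all its visits to $S_5$;
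- $h$ decreases along its core.

Let $\kappa$ be the largest total weight that can be placed on admissible crossings without exceeding the capacity of any directed junction in $S_3$. This is the value of a finite linear program.

**Lemma 4.** *For every $\varepsilon>0$ there is a constant $C$ such that $P(\kappa>C/m)\le\varepsilon$ whenever $m\ge CWg^2$.*

The idea is to count unavoidable slow junctions in two ways. Theorem 2 limits how many a sample can have. Lemma 3 creates one near a dot $z$ with probability proportional to the flow through $z$.

*Proof.* Let $C_1$ be the number of directed junctions touching a ball $B(z)$. Changing the offsets in such a ball inside $S_3$ changes the cost of any path, and hence $V_T$, by at most $C_1$.

Fix an integer $K$ and put $M=4^K$. Let $\mathcal G(b)$ be the event that $N_{ch}(S_1,b)<K$ and $N_{ch}(S_5,b)<K$. Write $\mathcal G=\mathcal G(g+3C_1)$ and $\mathcal G'=\mathcal G(g+C_1)$. A sample in $\mathcal G$ lies in $\mathcal G'$ after any change within one such ball.

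Call a directed junction $e$ in $S_3$ *critical* if there are weights on crossings, of total at least $M^2\tau_e/R_e$, such that:

(a) each weighted crossing costs at most $V_T+g+C_1$;

(b) for any $u\in S_1$ and $v\in S_5$ on a weighted crossing, that crossing contains a geodesic from $u$ to $v$, and every geodesic from $u$ to $v$ uses $e$;

(c) the weights respect the capacity of every junction of $S_3$ at distance more than $2k+2$ from $e$.

*Critical junctions are few.* We claim that on $\mathcal G'$ there are at most $CM$ of them. Otherwise we can choose critical junctions $e_1,\dots,e_M$ at mutual distances greater than $2k+2$. Number them in order of increasing capacity.

For each $j$, draw a crossing $\gamma_j$ from the normalized weights of $e_j$. By (c), for $i<j$ the probability that $\gamma_j$ uses $e_i$ is at most $M^{-2}$. There is consequently a choice in which no $\gamma_j$ uses an $e_i$ with $i<j$.

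Suppose that $\gamma_i$ and $\gamma_j$, with $i<j$, shared a dot $u\in S_1$ and a dot $v\in S_5$. By (b), $\gamma_j$ would contain a geodesic from $u$ to $v$, and that geodesic would use $e_i$. So every pair is disjoint in $S_1$ or disjoint in $S_5$.

By Ramsey's theorem, $K$ of the $4^K$ crossings are pairwise disjoint in the same one of these two slabs. Together with (a), this contradicts $\mathcal G'$.

*A large flow makes them common.* Take a sample in $\mathcal G$ and weights that attain $\kappa$. Let $z$ be a regular dot with $B^+(z)\subset S_3$, and let $f_z$ be the weight of the crossings through it. The capacity constraints give $f_z\le4/c_0$.

The number of possible traces is bounded, so the crossings with one particular trace carry weight at least $cf_z$. Apply Lemma 3 to their cores, with $s=c'f_z/M^2$ and $c'$ small. The same junction $e$ and the same new offsets serve for all of them.

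With the new offsets, the shortened crossings make $e$ critical:

- Their total weight is at least $M^2\tau'_e/R_e$, by the choice of $s$.
- Property (a) holds because their costs have fallen and $V_T$ has moved by at most $C_1$.
- Property (b) follows from Lemma 3 and the order of the visits to $S_1$, $S_3$ and $S_5$.
- Property (c) holds because distant capacities are unchanged and the weight on distant junctions has not increased.

The new sample also lies in $\mathcal G'$.

Let $\mathcal C_z$ be the event that $\mathcal G'$ holds and a critical junction touches $B(z)$. We have shown that the conditional probability of $\mathcal C_z$, given everything except the offsets in $B(z)$, is at least $cf_z/M^2$. This holds for every original filling of $B(z)$ that puts the sample in $\mathcal G$ and makes $z$ regular. Averaging gives

$$
P(\mathcal C_z)\ge cM^{-2}\,E\big[f_z;\ \mathcal G,\ z\text{ regular}\big]. \tag{9}
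$$

*Conclusion.* Sum (9) over $z$. By the first part, the left side sums to at most $CM$.

Let $\mathcal H$ be the event that every path across $S_3$ has at least $m/4d$ regular dots, as in (8). On $\mathcal H$, the sum of $f_z$ over regular dots is at least $\kappa m/4d$. Hence

$$
E[\kappa;\ \mathcal G\cap\mathcal H]\le CM^3/m .
$$

By Theorem 2 and (8), we can choose first $K$ and then $m/(Wg^2)$ so large that $P(\mathcal G\cap\mathcal H)\ge1-\varepsilon/2$. Markov's inequality completes the proof. ∎

### D. Upper bound on the current

Place $10\lceil g\rceil$ consecutive blocks in the array, with $m=\lfloor L/(50\lceil g\rceil)\rfloor$. If $g\le c(L/W)^{1/3}$ with $c$ small, then $m\ge CWg^2$, so Lemma 4 applies.

Use that lemma with $\varepsilon/8$ in place of $\varepsilon$, and apply Markov's inequality to the number of blocks that violate it. With probability at least $1-\varepsilon/4$, at least half of the blocks have $\kappa\le C/m$.

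By (6), every path of $m$ steps costs more than $W+g$, except with probability at most $LW\mathrm e^{-m}$. This is negligible because $m\ge cL^{2/3}$.

On this event, no crossing of cost at most $V_T+g$ retreats by $m$ columns. If it did, it would visit some column twice with a cost of more than $W+g$ in between. Joining the two visits along that column costs less than $W$, which would give a crossing cheaper than $V_T$.

It follows that every trajectory visits the slabs $S_1$, $S_3$ and $S_5$ of each block in the required order. It also follows that a step in the core of a block lies within $m$ columns of that block. Each step thus belongs to at most two cores.

A trajectory has at most $g$ steps that are not tight, so it has such a step in at most $2g$ cores. Among the $5\lceil g\rceil$ or more blocks with $\kappa\le C/m$, there is therefore one in which at least $3/5$ of the current has an entirely tight core.

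These trajectories project onto admissible crossings and respect the capacities. Thus $\tfrac35I\le\kappa\le C/m$, which is the upper bound in (2).

### E. Lower bound on the current

Let $\gamma^*=(x_1,\dots,x_n)$ be the optimal path for the weights $U$ of Lemma 1, with $S$ the whole array. Junction $i$ leads from $x_i$ to the next dot, or to the collector when $i=n$. It has $\tau_i=U_{x_i}$. Junction 0 leads from the emitter to $x_1$. Let $R_i$ be the resistance of junction $i$, and let $j_i$ be its mean forward flux.

Put $r=\lceil\ln L\rceil$, and let $\mathcal A$ be the event that every path of $r$ dots has $U$-weight at least 1. By (6), $P(\mathcal A^c)\le L^{-3}$ for large $L$.

*The excess voltage keeps junctions active.* In any state, put $\ell_i=\lambda_{x_i}-h(x_i)$ and $\ell_{n+1}=-1$. These are integers. The energies released at the junctions are

$$
\Delta_0=g-\ell_1-1,\qquad \Delta_i=\tau_i+\ell_i-\ell_{i+1}-1\quad(i\ge1).
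$$

Thus $g=\Delta_0+\sum_{i\ge1}(\ell_i-\ell_{i+1})$.

A term of this sum is positive only when $\Delta_i\ge\tau_i$, and it is then at most $\Delta_i+1$. By (1), the stationary mean of $\max(\Delta_i,0)$ is $R_ij_i$. The stationary probability that $\Delta_i\ge\tau_i$ is therefore at most $R_ij_i/\tau_i$. Taking means gives

$$
g\le\sum_{i=0}^nR_ij_i+\sum_{i=1}^n\min\!\Big(1,\frac{R_ij_i}{\tau_i}\Big). \tag{10}
$$

*The fluxes are controlled by $I$.* Clearly $j_0\le I$. Between two uses of junction $i\ge1$, a trajectory must take a step on which $h$ rises from below $h(x_i)$ to at least $h(x_i)$. Such a step is not tight, so there are at most $g$ of them.

Each such step raises $h$ by less than 1. On $\mathcal A$, it therefore spans at most $r$ of the values $h(x_i)$. Consequently

$$
j_i\le I(1+\omega_i),\qquad \omega_i\ge0,\qquad\sum_i\omega_i\le gr .
$$

At most $g/4$ junctions have $\omega_i>4r$.

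The resistances are independent of $\gamma^*$ and have finite variance, and $En\le CL$. With probability at least $1-\varepsilon/8$, both $\sum R_i$ and $\sum R_i^2$ are then at most $CL$. Since $gr\le\sqrt L$ for large $L$, this gives $\sum R_ij_i\le CIL$. Inequality (10) becomes

$$
\tfrac34g\le CIL+Z(5rI),\qquad Z(u)=\sum_{i=1}^n\min\!\Big(1,\frac{uR_i}{\tau_i}\Big). \tag{11}
$$

*Slow junctions are rare on $\gamma^*$.* Fix a dot $x$ and $t\in(0,1)$. Let $B$ be the ball of radius $r$ about $x$, and put $\delta=1/|B|$. Suppose that $x\in\gamma^*$ when $U_x=t$, and that every path of $r$ dots avoiding $x$ has weight at least 1.

Multiply the other weights in $B$ by $1-\delta$, and replace $U_x$ by any value in $(0,\delta)$. The old optimal path contains $r$ consecutive dots of $B\setminus\{x\}$, so its weight strictly decreases. Paths that avoid $B$ are unaffected. The new optimal path therefore meets $B$.

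The rescaling has Jacobian at least $1/\mathrm e$. Hence

$$
P(x\in\gamma^*\mid U_x=t)\le \mathrm e\,|B|\,P(\gamma^*\text{ meets }B)+L^{-3}.
$$

The sum of the right side over $x$ is at most $\mathrm e|B|^2En+1\le Cr^4L$. For $u\le1$ it follows that

$$
EZ(u)\le Cr^4L\int_0^1E\min(1,uR/t)\,dt\le Cr^4L\,u\ln(\mathrm e/u).
$$

Choose $u=cg/(Lr^5)$ with $c$ small. By Markov's inequality, $Z(u)\le g/4$ with probability at least $1-\varepsilon/8$.

If $I\le u/5r$, the right side of (11) would be less than $3g/4$. Thus $I>u/5r$, which is the lower bound in (2). The exceptional probabilities in Secs. IV D and IV E sum to less than $\varepsilon$, and Theorem 1 is proved. ∎

## V. Consequences for the current exponent

For $W=\lceil L^{2/3}\rceil$, Theorem 1 holds for $1\le g\le cL^{1/9}$. Comparison with (7) gives, with probability at least $1-\varepsilon$,

$$
I/I_{\rm MW}\le Cg^{-2/3}.
$$

At the top of the range this ratio is at most $CL^{-2/27}$. This disproof of the MW law on $L\times L^{2/3}$ arrays involves no scaling assumption.

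To reach the exponent of the infinite array, we need a hypothesis that connects different sizes. Jha and Middleton [2] collapsed their local slopes using the single variable $\nu L^{1/\nu_l}$. In this section only, we assume the corresponding form for the median current:

$$
I=L^{2/3+o(1)}\,\nu^\beta\,\Phi(\nu L^{y}),\qquad y=1/\nu_l>0 . \tag{12}
$$

It is assumed to hold uniformly for small $\nu\ge1/L$, with $\nu$ now normalized as $g/L$. The function $\Phi$ is positive and tends to a positive constant at infinity, so that $\beta$ is the exponent of the infinite array.

**Corollary.** *If (12) holds for UC or RT arrays, then*

$$
\nu_l\ge\frac98,\qquad \beta=1+\frac23\,\nu_l\ge\frac74 . \tag{13}
$$

*Proof.* Take $\nu=L^{-a+o(1)}$ with $8/9<a<1$. Theorem 1 gives $I=L^{-a+o(1)}$, so

$$
\Phi(\nu L^y)=L^{(\beta-1)a-2/3+o(1)} .
$$

If $y>8/9$, the left side tends to a constant for a whole interval of values of $a$. This would require $(\beta-1)a=2/3$ throughout that interval, which is impossible. Hence $y\le8/9$.

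For each $a$, every sufficiently small $x$ can now be written as $\nu L^y$ with $\nu=L^{-a+o(1)}$. Therefore

$$
\lim_{x\to0}\frac{\ln\Phi(x)}{\ln x}=\frac{(\beta-1)a-2/3}{y-a}.
$$

The left side does not depend on $a$. This forces $(\beta-1)y=2/3$. ∎

Thus $\beta=5/3$ is incompatible with (12) for every value of $\nu_l$. The estimate $\nu_l=3/2$ of Ref. [2] gives $\beta=2$. This is the effective exponent seen in the simulations of Refs. [1,2], where it was attributed to crossover effects.

## VI. Summary and conclusions

We have determined the current of a square-lattice array, up to logarithms, from one charging voltage above threshold to a number of charging voltages of order $(L/W)^{1/3}$. In this range the array carries the current of a single chain, $I\sim(V-V_T)/L$, with or without resistance disorder. On $L\times L^{2/3}$ arrays this contradicts the 5/3 law.

The MW argument fails in its count of channels. Many disjoint routes of nearly equal cost would make the threshold voltage more sharply concentrated than it is. The few routes that exist cannot avoid their slow junctions.

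Several questions remain open:

- The bounds are asymptotic and concern typical samples. Their constants are poor, and they do not control the disorder average of the current.
- For disordered capacitances we have bounded the number of disjoint channels, but not the current.
- The statements about the infinite array rest on the scaling form (12). An unconditional value of $\beta$ for the square lattice has yet to be found.
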